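\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathscr K}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{\bf Exact solution of the open harmonic process at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
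We study the symmetric harmonic process on a finite chain driven by two reservoirs, whose stationary factorial moments were found by Frassek and Giardin\`a. We compute the factorial moments at every time and for every initial configuration, as a finite sum whose constant term is their formula. We also obtain all transition probabilities, as a geometrically convergent spectral series. The length of the chain, the spin and the reservoir densities are arbitrary. The solution has two parts: i) a proof that the Bethe ansatz for the dual process is complete, with explicit norms; ii) a Rodrigues formula that turns each Bethe vector into an eigenfunction of the driven system. Finally, we determine the steady state of the asymmetric version of the model, the open $q$-Hahn process, for every spin.
\end{abstract}

\section{Introduction}

A particle system placed between two reservoirs of different densities relaxes to a steady state that carries a current and typically has long-range correlations. This state is known exactly for a few models. Much less is known about the law at finite times, because the dynamics is not reversible and does not conserve the number of particles.

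The open symmetric harmonic process, introduced in \cite{FGK}, is an integrable model of this kind with unbounded occupation numbers. It depends on a spin $s>0$. Frassek and Giardin\`a \cite{FG} computed all factorial moments of its steady state. That state was later written as a mixture of product measures with ordered Dirichlet parameters \cite{CFGGT,CFFGR,GRT}, and as a matrix product \cite{F25}. Its fluctuations are studied in \cite{RT}, and a multispecies model is constructed in \cite{CFG}. At finite times, the moments are expectations for an interacting dual process \cite{FG}, and mixtures evolve through an interacting process of hidden parameters \cite{GRT}. Neither process is solved in these works.

The aim of this paper is to give the \emph{full time-dependent solution}. We prove that the transition probabilities are
\[
p_t(m,m')=\sum_I e^{-tE_I}F_I(m)\,\mu_I(m').
\]
Here $I$ runs over explicit finite sets of integers. The quantities $E_I$, $F_I$ and $\mu_I$ are given in closed form in terms of the unique real solution of the Bethe equations labelled by $I$. A factorial moment involves only finitely many $I$, and the term $I=\emptyset$ is the main theorem of \cite{FG}.

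The model has an asymmetric deformation, the $q$-Hahn process \cite{Pov,BC}, for which integrable reservoirs were proposed in \cite{F22}. Its steady state was found for $s=1/2$ in \cite{FS}. We find it for all $s>0$, through a $q$-analogue of the formula of \cite{FG}.

\paragraph{Organization of the article.}
Section~\ref{sec:model} contains the definitions and the results. Section~\ref{sec:coord} describes the dual process in particle coordinates, and Section~\ref{sec:complete} proves completeness of the Bethe ansatz. Section~\ref{sec:hidden} diagonalizes the hidden parameter process. The main results are proved in Section~\ref{sec:proofs}.

\section{Model and results}\label{sec:model}

Fix $N\ge1$ and $s>0$, and put
\[
a=2s,\qquad M=N+1,\qquad w(n)=\frac{(a)_n}{n!},\qquad (a)_n=a(a+1)\cdots(a+n-1).
\]
For a vector $\xi$ of occupation numbers we write $|\xi|=\sum_i\xi_i$, $\xi!=\prod_i\xi_i!$, $w(\xi)=\prod_iw(\xi_i)$ and $\xi_{>i}=\sum_{j>i}\xi_j$, and similarly $\xi_{<i}$. An \emph{ordered} tuple of positions $x_1\le\dots\le x_k$ is identified with its occupation numbers. Thus $x!$ and $w(x)$ are products over multiplicities, and $\theta^x=\prod_j\theta_{x_j}$. The set of ordered tuples in $\{1,\dots,N\}^k$ is $X_k$. For functions on $\Z^k$ we set $\nabla_ju(x)=u(x+e_j)-u(x)$ and $\nabla=\nabla_1\cdots\nabla_k$.

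\subsection{Process definition}

\begin{definition}[The process]\label{def:process}
Let $\beta_L,\beta_R\in(0,1)$. The open symmetric harmonic process $m(t)\in\N_0^N$ has the following transitions. From a site holding $n$ particles, $l\in\{1,\dots,n\}$ of them jump one step to the right at rate
\begin{equation}\label{eq:rate}
\varphi(l,n)=\frac{w(n-l)}{l\,w(n)}=\binom nl\int_0^1v^{l-1}(1-v)^{n-l+a-1}\,dv ,
\end{equation}
and one step to the left at the same rate. Particles that reach $0$ or $M$ are removed. For each $l\ge1$, $l$ particles are created at site $1$ at rate $\beta_L^l/l$, and at site $N$ at rate $\beta_R^l/l$.
\end{definition}

The reservoir densities are $\rho_L=\beta_L/(1-\beta_L)$ and $\rho_R=\beta_R/(1-\beta_R)$, and $\Delta=\rho_L-\rho_R$. The scaled factorial moments at time $t$, starting from $m$, are
\[
G_t(m,\xi)=\E_m\big[D(m(t),\xi)\big],\qquad D(m,\xi)=\prod_{i=1}^N\frac{m_i(m_i-1)\cdots(m_i-\xi_i+1)}{(a)_{\xi_i}} .
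\]

\subsection{Basic properties}

The \emph{dual process} $\xi(t)$ lives on the sites $0,\dots,M$. Particles leave the sites $1,\dots,N$ with the rates \eqref{eq:rate}, none are created, and those at $0$ and $M$ stay there. We use the following known result.

\begin{proposition}[Duality {\cite[Proposition 2.4]{FG}}]\label{prop:dual}
For $m,\xi\in\N_0^N$ and $t\ge0$,
\[
G_t(m,\xi)=\E^{\rm dual}_{(0,\xi,0)}\Big[\rho_L^{\xi_0(t)}\rho_R^{\xi_M(t)}D\big(m,(\xi_1(t),\dots,\xi_N(t))\big)\Big].
\]
\end{proposition}

Let $W$ be the group of signed permutations of $z=(z_1,\dots,z_k)$, and let $\chi(g)$ be the product of the signs of $g\in W$. For $x\in\Z^k$ the Bethe wave function is
\begin{gather}
\Psi_z(x)=\sum_{g\in W}\chi(g)\,c(gz)\prod_{j=1}^kT\big((gz)_j\big)^{x_j},\label{eq:Psi}\\
T(z)=\frac{z+s}{z-s},\qquad c(z)=\prod_{i<j}\Big(1+\frac1{z_j-z_i}\Big)\Big(1+\frac1{z_j+z_i}\Big).\notag
\end{gather}
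Define $Z:\R^k\to\R^k$, with Jacobian matrix $Z'$, by
\begin{equation}\label{eq:Z}
\pi Z_j(\lambda)=2M\arctan\frac{\lambda_j}s+\sum_{i\ne j}\big[\arctan(\lambda_j-\lambda_i)+\arctan(\lambda_j+\lambda_i)\big].
\end{equation}
Let $\I_k$ be the set of integer sequences $1\le I_1<\dots<I_k\le N+k-1$.

\begin{proposition}[Bethe basis]\label{prop:bethe}
For each $I\in\I_k$ the Bethe equations $Z(\lambda)=I$ have exactly one real solution, and it satisfies $0<\lambda_1<\dots<\lambda_k$. With this solution set
\begin{equation}\label{eq:data}
E_I=\sum_{j=1}^k\frac{2s}{s^2+\lambda_j^2},\qquad
\Lambda_I=\prod_{j=1}^k(s^2+\lambda_j^2),\qquad
\psi_I=\frac{\ii^{-k}\,\Psi_{\ii\lambda}}{|c(\ii\lambda)|\sqrt{(2\pi)^k\Lambda_I\det Z'(\lambda)}} .
\end{equation}
The functions $\psi_I$ are real and form an orthonormal basis of $\ell^2(X_k,w)$.
\end{proposition}

This is proved in Section~\ref{sec:complete}. For $k=0$ we put $\I_0=\{\emptyset\}$, $E_\emptyset=0$ and $\Lambda_\emptyset=\psi_\emptyset=1$.

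\subsection{Main results}

Let $\theta=(\theta_1,\dots,\theta_N)$ be variables, with $\theta_0=\rho_L$ and $\theta_M=\rho_R$. For a polynomial $f=\sum_\xi f_\xi\theta^\xi$ write $f[m]=\sum_\xi f_\xi D(m,\xi)$. For $I\in\I_k$ define
\begin{equation}\label{eq:P}
P_I(\theta)=\frac{\Lambda_I}{a^k}\sum_{0\le y_1\le\dots\le y_k\le N}\frac{\nabla\psi_I(y)}{y!}\prod_{j=1}^k(\theta_{y_j+1}-\theta_{y_j}),\qquad F_I(m)=P_I[m].
\end{equation}

\begin{theorem}[Scaled factorial moments at all times]\label{thm:moments}
For all $t\ge0$ and $m,\xi\in\N_0^N$,
\begin{equation}\label{eq:main}
G_t(m,\xi)=\sum_{k=0}^{|\xi|}\sum_{I\in\I_k}e^{-tE_I}F_I(m)\sum_{\eta\le\xi,\ |\eta|=k}\psi_I(\eta)\,U(\xi,\eta),
\end{equation}
where inequalities between vectors in $\N_0^N$ are componentwise and
\begin{equation}\label{eq:U}
U(\xi,\eta)=\sum_{\zeta\le\xi-\eta}\frac{\rho_R^{|\xi|-|\eta|-|\zeta|}\Delta^{|\zeta|}}{(aM+2|\eta|)_{|\zeta|}}\prod_{i=1}^N\binom{\xi_i}{\eta_i}\binom{\xi_i-\eta_i}{\zeta_i}\big(a(M-i)+\eta_i+2\eta_{>i}+\zeta_{>i}\big)_{\zeta_i}.
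\end{equation}
\end{theorem}

\begin{remark}[Steady state]
Since $E_I>0$ for $I\ne\emptyset$, we get $G_t(m,\xi)\to U(\xi,0)$ as $t\to\infty$. This limit is the formula of \cite[Theorem 2.7]{FG}, which is not used in our proof.
\end{remark}

To describe the law itself, let
\[
\nu_\theta(m)=w(m)\prod_{i=1}^N\frac{\theta_i^{m_i}}{(1+\theta_i)^{m_i+a}}
\]
be a product of negative binomial laws. For $\eta\in\N_0^N$, with $\eta_0=\eta_M=0$, let $(u_0,\dots,u_N)$ have the Dirichlet law with parameters $\alpha_j=a+\eta_j+\eta_{j+1}$. We denote by $\av{\cdot}_\eta$ the expectation over
\begin{equation}\label{eq:theta}
\theta_i=\rho_R+\Delta\,(u_i+\dots+u_N),
\end{equation}
and write $\av{\cdot}=\av{\cdot}_0$. For smooth $f$ and $I\in\I_k$ put
\begin{equation}\label{eq:ell}
\ell_I(f)=\sum_{|\eta|=k}\frac{\psi_I(\eta)}{\eta!}\av{\partial_\theta^\eta f}_\eta,\qquad \mu_I(m)=\ell_I\big(\theta\mapsto\nu_\theta(m)\big).
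\end{equation}

\begin{theorem}[Transition probabilities]\label{thm:kernel}
For all $t\ge0$ and $m,m'\in\N_0^N$,
\begin{equation}\label{eq:kernel}
p_t(m,m')=\sum_{k=0}^\infty\sum_{I\in\I_k}e^{-tE_I}F_I(m)\,\mu_I(m').
\end{equation}
The series converges absolutely and uniformly in $t$. More precisely,
\begin{equation}\label{eq:ratio}
\limsup_{k\to\infty}\Big(\sum_{I\in\I_k}|F_I(m)\mu_I(m')|\Big)^{1/k}\le\Big(\frac{\sqrt{\rho_L}+\sqrt{\rho_R}}{\sqrt{1+\rho_L}+\sqrt{1+\rho_R}}\Big)^2<1 .
\end{equation}
\end{theorem}

The first term, $\mu_\emptyset(m')=\av{\nu_\theta(m')}$, is the mixture found in \cite{CFGGT,CFFGR}.

\begin{corollary}[Leading correction to the steady state]\label{cor:gap}
Let $I_*=(N)\in\I_1$. Then $E_{I_*}=\frac2s\sin^2\frac\pi{2M}$, and
\[
\lim_{t\to\infty}e^{tE_{I_*}}\big(p_t(m,m')-\mu_\emptyset(m')\big)=F_{I_*}(m)\,\mu_{I_*}(m').
\]
\end{corollary}

We turn to the asymmetric model. Let $0<q<1$, $\kappa=q^{2s}$, $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$, and
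\[
w_q(n)=\frac{(\kappa;q)_n}{(q;q)_n},\qquad \varphi_q(l,n)=\frac{w_q(n-l)}{(1-q^l)\,w_q(n)},\qquad \qb nl=\frac{(q;q)_n}{(q;q)_l(q;q)_{n-l}} .
\]
The \emph{open $q$-Hahn process} \cite{F22} has the transitions of Definition~\ref{def:process} with other rates. Jumps to the right have rate $\varphi_q(l,n)$, and jumps to the left have rate $\kappa^l\varphi_q(l,n)$. The creation rates are $\beta_L^l/(1-q^l)$ at site $1$ and $(\kappa\beta_R)^l/(1-q^l)$ at site $N$.

\begin{theorem}[Asymmetric steady state]\label{thm:q}
Let $0<\beta_L<1$ and $0<\kappa\beta_R<1$, and define
\begin{equation}\label{eq:Uq}
U_q(\xi)=\sum_{\zeta\le\xi}\ \prod_{j=0}^{|\zeta|-1}\frac{\beta_R-q^j\beta_L}{1-q^j\kappa^M}\ \prod_{i=1}^N\qb{\xi_i}{\zeta_i}\big(q^{\zeta_{<i}}\beta_L\big)^{\xi_i-\zeta_i}\kappa^{(M-i)\zeta_i}\big(\kappa^iq^{\zeta_{<i}};q\big)_{\zeta_i}.
\end{equation}
Then $0<U_q(\xi)\le Cr^{|\xi|}$ for some $C$ and some $r<1$. The unique stationary law of the open $q$-Hahn process is proportional to
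\begin{equation}\label{eq:muq}
w_q(m)\sum_{\xi\in\N_0^N}w_q(\xi)\,U_q(m+\xi).
\end{equation}
\end{theorem}

As $q\to1$, $U_q(\xi)$ becomes $U(\xi,0)$ for the reflected chain, with the $\beta$'s in place of the $\rho$'s.

\subsection{Discussion and open problems}

\paragraph{The Bethe ansatz.}
The reduction of the bulk dynamics to two-body conditions is the rational case of \cite{Pov,BC}, and the spectral theory on $\Z$ is developed in \cite{BCPS}. Open non-compact chains were treated by Baxter operators in \cite{DKM}. For the exclusion process, eigenvectors with reservoirs were built from Bethe vectors in \cite{F20}.

The convexity behind \eqref{eq:Z} is due to Yang and Yang \cite{YY}. The norm in \eqref{eq:data} is of Gaudin--Korepin type \cite{Kor}. For related lattice models, completeness is proved in \cite{vDEZ}, and Gaudin's formula is the subject of the recent preprint \cite{vD}. We derive completeness and the norm together, by Poisson summation and by contour shifts in the spirit of \cite{TW}. We claim no priority for these tools.

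\paragraph{Proof strategy.}
Duality transfers the dynamics to polynomials in $\theta$, where it is generated by the hidden parameter process of \cite{GRT}. This process is reversible even when $\Delta\neq0$. An eigenpolynomial is therefore obtained by choosing a Bethe vector as the leading part and making it orthogonal to all lower degrees. Rodrigues' formula on the simplex (see \cite{DX}) does this explicitly. Reversibility of the hidden parameters also proves Theorem~\ref{thm:q}. There we first treat $\beta_R/\beta_L\in q^{\N_0}$, where they form a finite particle system, as in the reverse duality of \cite{Sch}.

\paragraph{Open problems.}
For the asymmetric process we obtain only the steady state; its time-dependent law remains open. We also do not analyse \eqref{eq:kernel} or \eqref{eq:muq} as $N\to\infty$.

\section{Coordinate description}\label{sec:coord}

Call $u:\Z^k\to\C$ \emph{admissible} if, for each $j<k$,
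\begin{equation}\label{eq:adm}
(a\nabla_j-a\nabla_{j+1}-\nabla_j\nabla_{j+1})u(x)=0\qquad\text{whenever }x_j=x_{j+1}.
\end{equation}

\begin{lemma}[Cluster identities]\label{lem:cluster}
Let $u$ be admissible, and let $n$ consecutive coordinates of $x\in\Z^k$ be equal. Let $u_l$ be the value of $u$ when the last $l$ of them are increased by one. With $j$ running over these $n$ indices,
\begin{align}
\sum_j\nabla_ju(x)&=a\sum_{l=1}^n\varphi(l,n)(u_l-u_0),\label{eq:c1}\\
(a)_n\Big(\prod_j\nabla_j\Big)u(x)&=a^n\sum_{l=0}^n(-1)^{n-l}\binom nlu_l.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Label the indices $1,\dots,n$. Both identities are linear in the numbers $d(A)=(\prod_{j\in A}\nabla_j)u(x)$, $A\subset\{1,\dots,n\}$. By \eqref{eq:adm},
\[
a\,d(A\cup\{j\})-a\,d(A\cup\{j+1\})=d(A\cup\{j,j+1\})\qquad(j,j+1\notin A).
\]
By downward induction on $|A|$, a solution of this system is determined by the values $d(\{1,\dots,l\})$, $0\le l\le n$. So the solution space has dimension at most $n+1$.

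For each $z\in\C$, the choice $u(x+\varepsilon)=\prod_j(z+j-1+a\varepsilon_j)$, $\varepsilon\in\{0,1\}^n$, gives a solution. It has $u_l=(z)_{n-l}(z+a+n-l)_l$. These $n+1$ polynomials in $z$ are linearly independent, since at $z=l-n$ we have $u_0=\dots=u_{l-1}=0\ne u_l$. Hence these solutions span, and it suffices to check the identities on them.

For these solutions \eqref{eq:c2} is the Chu--Vandermonde sum $(z+a)_n\,{}_2F_1(-n,z;z+a;1)=(a)_n$. Identity \eqref{eq:c1} follows by differentiating, at $\delta=0$, the Pfaff--Saalsch\"utz sum
\[
(z+\delta)_n=\sum_{l=0}^n\binom nl\frac{(\delta)_l(a-\delta)_{n-l}}{(a)_n}\,u_l ,
\]
in which the coefficients of the $u_l$ add up to one.
\end{proof}

\begin{lemma}[Summation by parts]\label{lem:parts}
If $u$ is admissible and $(\tau_i)_{i\in\Z}$ has finite support, then, with both sums over ordered tuples in $\Z^k$,
\[
\sum_x\frac{u(x)}{x!}\prod_{j=1}^k(\tau_{x_j-1}-\tau_{x_j})=a^{-k}\sum_yw(y)\,\nabla u(y)\,\tau^y .
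\]
\end{lemma}

\begin{proof}
Let $\tilde u$ be the symmetric function that agrees with $u$ on ordered tuples. Write the left side as $1/k!$ times a sum over $\Z^k$ and sum by parts in each variable. The result is the sum of $\nabla\tilde u(y)\tau^y/y!$ over ordered $y$. For $\varepsilon\in\{0,1\}^k$, the tuple $y+\varepsilon$ becomes ordered once it is ordered within each cluster of equal coordinates of $y$. Applying \eqref{eq:c2} to each cluster therefore gives $\nabla\tilde u(y)/y!=a^{-k}w(y)\nabla u(y)$.
\end{proof}

Put $S(z)=(z-1)/(z+1)$. For $z=\ii\lambda$, definition \eqref{eq:Z} gives
\begin{equation}\label{eq:expZ}
e^{-2\pi\ii Z_j(\lambda)}=T(z_j)^{-2M}\prod_{i\ne j}S(z_j-z_i)S(z_j+z_i).
\end{equation}
Let $A(x,y)$, for $x,y\in X_k$, be the matrix of the dual generator. It describes the dual process killed at the first absorption.

\begin{lemma}[Bethe vectors]\label{lem:vectors}
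Suppose that $Z(\lambda)\in\Z^k$ and that the $|\lambda_j|$ are distinct, and let $z=\ii\lambda$. Then $\Psi_z$ and $\nabla\Psi_z$ are admissible, $\Psi_z(x)=0$ if $x_1=0$ or $x_k=M$, and
\[
A\Psi_z=-\sum_j\frac{2s}{s^2+\lambda_j^2}\,\Psi_z\qquad\text{on }X_k .
\]
\end{lemma}

\begin{proof}
The operator in \eqref{eq:adm} multiplies the plane wave $\prod_iT(z_i)^{x_i}$ by
\[
\frac{a^2(z_{j+1}-z_j-1)}{(z_j-s)(z_{j+1}-s)} .
\]
The product of this factor with $c(z)$ is antisymmetric in $z_j,z_{j+1}$. So the terms of \eqref{eq:Psi} cancel in pairs when $x_j=x_{j+1}$. The same holds for $\nabla\Psi_z$, because $\nabla$ multiplies each plane wave by a symmetric function.

Since $c$ is even in its first argument, the terms cancel in pairs at $x_1=0$. Changing the sign of $z_k$ multiplies $c(z)T(z_k)^M$ by the right side of \eqref{eq:expZ} with $j=k$, which is $1$. This also holds for each $gz$, because $Z(g\lambda)=gZ(\lambda)$. So the terms cancel in pairs at $x_k=M$.

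In the two relevant coordinates, \eqref{eq:adm} reads
\[
(a+1)u(i+1,i)-(a-1)u(i,i+1)=u(i,i)+u(i+1,i+1).
\]
Hence $u(-x_k,\dots,-x_1)$ is admissible whenever $u$ is, and \eqref{eq:c1} has a mirror image for jumps to the left. Summing both over clusters, we see that on $X_k$ the dual generator acts on admissible functions as $a^{-1}\sum_j[u(x+e_j)+u(x-e_j)-2u(x)]$. The last claim follows from
\begin{equation}\label{eq:lap}
T(\ii\lambda_j)+T(\ii\lambda_j)^{-1}-2=-\frac{a^2}{s^2+\lambda_j^2}.\qedhere
\end{equation}
\end{proof}

\section{Completeness of the Bethe ansatz}\label{sec:complete}

In this section $x,y\in X_k$, and $z=\ii\lambda$ in all integrals. We use the probability density $\varpi(\lambda)=\prod_j\frac{s}{\pi(s^2+\lambda_j^2)}$ on $\R^k$. Note that $\Psi_{gz}=\chi(g)\Psi_z$. In particular $\overline{\Psi_{\ii\lambda}}=\Psi_{-\ii\lambda}=(-1)^k\Psi_{\ii\lambda}$, so $\ii^{-k}\Psi_{\ii\lambda}$ is real.

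\subsection{Two preliminary lemmas}

\begin{lemma}[Polynomiality]\label{lem:poly}
$\Psi_z(x)$ is a Laurent polynomial in $T(z_1),\dots,T(z_k)$ with all exponents in $[-N,N]$. Moreover $\Psi_{\ii\lambda}(x)\to0$ as $\max_j|\lambda_j|\to\infty$.
\end{lemma}

\begin{proof}
The poles at $z_i=\pm z_j$ are at most simple. They are absent, because $\Psi_z(x)$ is invariant under the reflections in these hyperplanes. Hence $\Psi_z(x)\prod_j(z_j^2-s^2)^N$ is a polynomial. Its degree in $z_j$ is at most $2N$, since $\Psi_z(x)$ stays bounded as $z_j\to\infty$ with the other variables generic. This is the first claim.

The Laurent polynomial is odd under $T(z_j)\to T(z_j)^{-1}$, so it is divisible by $T(z_j)-T(z_j)^{-1}$. Since $|T(\ii\lambda_j)|=1$ and $T(\infty)=1$, the second claim follows.
\end{proof}

\begin{lemma}[Contour shift]\label{lem:shift}
Let $J\subset\{1,\dots,k\}$ be nonempty, with indicator vector $1_J$. Let $h$ be a rational function bounded on $\{z+\tau1_J: z\in(\ii\R)^k,\ \operatorname{Re}\tau\ge0\}$. Then
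\[
\int h(z)\prod_{j\in J}T(z_j)^{-1}\,\varpi(\lambda)\,d\lambda=0 .
\]
\end{lemma}

\begin{proof}
We have $T(z)^{-1}/(s^2-z^2)=-(z+s)^{-2}$. On a line parallel to $1_J$, the integrand therefore extends holomorphically to $\operatorname{Re}\tau\ge0$ and is $O(|\tau|^{-2})$ there. Its integral over the line vanishes by Cauchy's theorem. Now apply Fubini's theorem.
\end{proof}

\subsection{The Fourier coefficients}

\begin{lemma}[Only the zero mode contributes]\label{lem:fourier}
For $n\in\Z^k$ let
\[
\mathcal A_n=\int\frac{\Psi_z(x)\Psi_{-z}(y)}{c(z)c(-z)}\,e^{-2\pi\ii\,n\cdot Z(\lambda)}\,\varpi(\lambda)\,d\lambda .
\]
Then $\mathcal A_n=0$ for $n\ne0$, and $\mathcal A_0=2^kk!\,a^k\,\delta_{x,y}/w(x)$.
\end{lemma}

\begin{proof}
\emph{The case $n\ne0$.} By $W$-invariance we may assume $0\le n_1\le\dots\le n_k$. Let $J=\{j:n_j=n_k\}$. By \eqref{eq:expZ} the integrand is $\varpi$ times
\[
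\Big[\Psi_z(x)\Psi_{-z}(y)\prod_jT(z_j)^{-2Mn_j}\Big]\prod_{i<j}\prod_\pm\frac{(z_j\pm z_i)^2}{(z_j\pm z_i+1)^2}\,S(z_j\pm z_i)^{n_j\pm n_i-1}.
\]
By Lemma~\ref{lem:poly} and $2N<2M$, the bracket contains only strictly negative powers of $T(z_j)$ for $j\in J$. Under $z\to z+\tau1_J$, each $z_j\pm z_i$ is either unchanged or increased by $\tau$ or $2\tau$. If it is increased, then $n_j\pm n_i\ge1$. Since $|S|\le1$ and $|T^{-1}|\le1$ on the right half-plane, Lemma~\ref{lem:shift} gives $\mathcal A_n=0$.

\emph{The case $n=0$.} As $\mathcal A_0$ is symmetric in $x$ and $y$, assume $\sum_j x_j\le\sum_j y_j$. Expanding $\Psi_{-z}(y)$ and changing variables in each term gives
\[
\mathcal A_0=2^kk!\int\frac{\Psi_z(x)}{c(z)}\prod_jT(z_j)^{-y_j}\,\varpi(\lambda)\,d\lambda .
\]
Label a term of $\Psi_z(x)$ by $(\sigma,\varepsilon)$ when $\varepsilon_jz_j$ occupies the slot $\sigma(j)$. Its contribution to the integrand is
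\[
\pm R(z)\prod_jT(z_j)^{d_j}\,\varpi(\lambda),\qquad d_j=\varepsilon_jx_{\sigma(j)}-y_j .
\]
Here $R=c(gz)/c(z)$ is a product of factors $S(z_j+z_i)$ and $S(z_j-z_i)$ with $i<j$. The factor $S(z_j-z_i)$ occurs exactly when $\varepsilon_j\sigma(j)<\varepsilon_i\sigma(i)$. In that case $d_j\le d_i$, because $x$ and $y$ are ordered and positive.

Take $J=\{j:d_j<0\}$. By the last observation, the shift by $\tau1_J$ moves no argument of $S$ to the left. So the term integrates to zero unless $J$ is empty. If $J$ is empty, all signs are positive, and $\sum_j d_j\le0$ forces all $d_j=0$. Hence $x=y$, and $\sigma$ permutes each cluster of $x$.

The sum of the remaining terms factorizes over clusters. For $p$ variables we have
\[
\sum_\sigma\prod_{i<j}\Big(1+\frac1{z_{\sigma(j)}-z_{\sigma(i)}}\Big)=p!,
\]
since the left side has no poles by symmetry and tends to $p!$ under dilation. A cluster of size $p$ thus contributes $p!\,a^pH_p(s)$, where for $b>0$
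\[
H_p(b)=\int_{\R^p}\prod_{i<j}\frac{z_j-z_i}{z_j-z_i+1}\prod_{j=1}^p\frac{d\lambda_j}{2\pi(b-z_j)(s+z_j)} .
\]
Close the $z_p$ contour to the right. The only pole is $z_p=b$, and it gives $H_p(b)=H_{p-1}(b+1)/(s+b)$. So $H_p(s)=1/(a)_p$, and the cluster contributes $a^p/w(p)$.
\end{proof}

\subsection{Poisson summation}

\begin{proof}[\bf Proof of Proposition~\ref{prop:bethe}]
From \eqref{eq:Z},
\[
\pi Z'(\lambda)=\operatorname{diag}\Big(\frac{2Ms}{s^2+\lambda_j^2}\Big)+\sum_{i<j}\sum_\pm\frac{(e_j\pm e_i)(e_j\pm e_i)^{\mathsf T}}{1+(\lambda_j\pm\lambda_i)^2}.
\]
This matrix is positive definite, and $\det Z'\ge(2M)^k\varpi$. Hence $(Z(\lambda)-Z(\lambda'))\cdot(\lambda-\lambda')>0$ for $\lambda\ne\lambda'$, and $Z$ is a diffeomorphism onto an open set $\Omega$. On $\Omega$ every coordinate has absolute value less than $M+k-1$. Taking $\lambda'$ to be a reflection of $\lambda$ and using $Z(g\lambda)=gZ(\lambda)$, we see that $Z_j$ has the sign of $\lambda_j$, and that $Z_j\pm Z_i$ has the sign of $\lambda_j\pm\lambda_i$.

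Define $\gamma$ on $\R^k$ by $\gamma=0$ outside $\Omega$ and
\[
\gamma(Z(\lambda))=\frac{\Psi_{\ii\lambda}(x)\Psi_{-\ii\lambda}(y)}{|c(\ii\lambda)|^2}\,\frac{\varpi(\lambda)}{\det Z'(\lambda)} .
\]
The factor $|c|^{-2}$ is continuous and at most $1$. By Lemma~\ref{lem:poly}, $\gamma$ tends to zero at the boundary of $\Omega$. So $\gamma$ is continuous with compact support. Its periodization is continuous and has Fourier coefficients $\mathcal A_n$. By Lemma~\ref{lem:fourier} the periodization is constant, so $\sum_{I\in\Z^k}\gamma(I)=\mathcal A_0$.

The function $\gamma$ is $W$-invariant. It vanishes where $I_j=0$, because $\Psi_z$ is odd in $z_j$. It also vanishes where $I_j=\pm I_i$, because $|c|^{-2}=0$ there. The other lattice points of $\Omega$ form free $W$-orbits, represented by $\I_k\cap\Omega$. At these representatives $\gamma(I)=a^k\psi_I(x)\psi_I(y)$. Therefore
\[
\sum_{I\in\I_k\cap\Omega}\psi_I(x)\psi_I(y)=\frac{\delta_{x,y}}{w(x)}\qquad(x,y\in X_k).
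\]
The right side is a matrix of rank $|X_k|=\binom{N+k-1}k=|\I_k|$. Thus $\I_k\subset\Omega$, and the square matrix $\big(\sqrt{w(x)}\,\psi_I(x)\big)$ is orthogonal.
\end{proof}

\section{The hidden parameter process}\label{sec:hidden}

Following \cite{GRT}, define on polynomials in $\theta$
\[
\K f(\theta)=\sum_{i=1}^N\sum_\pm\int_0^1\frac{(1-v)^{a-1}}v\Big[f\big(\theta+v(\theta_{i\pm1}-\theta_i)e_i\big)-f(\theta)\Big]dv .
\]
This operator does not raise the degree. By \eqref{eq:rate}, it acts on $\prod_{i=0}^M\theta_i^{\xi_i}$ as the dual generator acts on $\xi$. Proposition~\ref{prop:dual} therefore says that
\begin{equation}\label{eq:GK}
G_t(m,\xi)=\big(e^{t\K}\theta^\xi\big)[m].
\end{equation}

\begin{lemma}[Reversibility]\label{lem:rev}
If $\Delta\ne0$, then $\av{f\,\K g}=\av{g\,\K f}$ for all polynomials $f,g$.
\end{lemma}

\begin{proof}
Condition on all variables except $\theta_i$, and write $\theta_i=\theta_{i+1}+y(\theta_{i-1}-\theta_{i+1})$. Then $y$ has density proportional to $y^{a-1}(1-y)^{a-1}$ on $(0,1)$. The $i$-th part of $\K$ has jump kernel $(y'/y)^{a-1}/(y-y')$ for $y'<y$, and $((1-y')/(1-y))^{a-1}/(y'-y)$ for $y'>y$. The product of density and kernel is
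\[
\frac{\min(y,y')^{a-1}\,(1-\max(y,y'))^{a-1}}{|y-y'|},
\]
which is symmetric. All integrals converge absolutely, since polynomials are Lipschitz on the simplex.
\end{proof}

\begin{proposition}[Eigenpolynomials]\label{prop:eig}
Let $I\in\I_k$.
\begin{itemize}
\item[i)] The part of $P_I$ of degree $k$ is $\sum_{x\in X_k}w(x)\psi_I(x)\theta^x$.
\item[ii)] Let $\Delta\ne0$ and $h_I=\Delta^{2k}\Lambda_I/(aM)_{2k}$. Then $\ell_I(f)=\av{fP_I}/h_I$ for smooth $f$. The $P_I$, over all $k$, form an orthogonal basis of the polynomials, with $\av{P_I^2}=h_I$.
\item[iii)] For every $\Delta$ and every polynomial $f$,
\begin{equation}\label{eq:expand}
e^{t\K}f=\sum_{k\le\deg f}\ \sum_{I\in\I_k}e^{-tE_I}\ell_I(f)\,P_I .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
i) The part of degree $k$ is obtained by setting $\theta_i=0$ for $i\notin\{1,\dots,N\}$. The sum in \eqref{eq:P} can then be taken over all ordered $y\in\Z^k$. Apply Lemma~\ref{lem:parts} to the admissible function $\nabla\psi_I$, with $\tau_i=\theta_{i+1}$. This gives
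\[
\frac{\Lambda_I}{(-a^2)^k}\sum_{x\in X_k}w(x)\,(\nabla\nabla\psi_I)(x_1-1,\dots,x_k-1)\,\theta^x .
\]
The operator applied to $\psi_I$ here is the product of the $k$ one-dimensional discrete Laplacians. By \eqref{eq:lap} it multiplies $\psi_I$ by $(-a^2)^k/\Lambda_I$.

ii) Let $d_\alpha(u)=\prod_{j=0}^Nu_j^{\alpha_j-1}/\Gamma(\alpha_j)$. For $|\eta|=k$, the density defining $\av{\cdot}_\eta$ is $\Gamma(aM+2k)\,d_\alpha$. Since $\Delta u_j=\theta_j-\theta_{j+1}$, integration by parts on the simplex gives
\[
\int(\partial_{\theta_i}f)\,d_\alpha=\Delta^{-1}\int f\,(d_{\alpha-e_{i-1}}-d_{\alpha-e_i})\qquad(\alpha_{i-1},\alpha_i>1).
\]
Represent $d_{(a+n_0,\dots,a+n_N)}$ by the monomial $\tau_0^{n_0}\cdots\tau_N^{n_N}$, and extend linearly. Then $d_\alpha$ is represented by $\prod_i(\tau_{i-1}\tau_i)^{\eta_i}$. Each integration by parts multiplies this by $\Delta^{-1}(\tau_{i-1}^{-1}-\tau_i^{-1})$. It is legitimate, as the two parameters involved are at least $a+1$ at every step.

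Thus $\ell_I(f)$ is $\Gamma(aM+2k)\Delta^{-k}$ times the integral of $f$ against the function represented by
\[
\sum_{x\in X_k}\frac{\psi_I(x)}{x!}\prod_j(\tau_{x_j}-\tau_{x_j-1})=(-a)^{-k}\sum_{0\le y_1\le\dots\le y_k\le N}w(y)\,\nabla\psi_I(y)\,\tau^y .
\]
This equality is Lemma~\ref{lem:parts} with $\tau_i=0$ for $i\notin\{0,\dots,N\}$; the terms with $x_1=0$ or $x_k=M$ vanish by Lemma~\ref{lem:vectors}. The term $w(y)\tau^y$ represents $d_{(a,\dots,a)}\,u^y/y!$. So the right side represents $d_{(a,\dots,a)}\,P_I/(\Delta^k\Lambda_I)$, which proves $\ell_I(f)=\av{fP_I}/h_I$.

By its definition, $\ell_I$ vanishes on polynomials of degree less than $k$. By i) and Proposition~\ref{prop:bethe}, $\ell_I(P_{I'})=\delta_{I,I'}$ for $I'\in\I_k$, and the leading parts of these $P_{I'}$ span the homogeneous polynomials of degree $k$. This proves ii).

iii) Suppose first that $\Delta\ne0$. By \eqref{eq:rate}, $w(\xi)\varphi(l,\xi_i)=w(\xi-le_i)/l$, so $w(x)A(x,y)$ is symmetric. By i) and Lemma~\ref{lem:vectors}, the polynomial $Q=\K P_I+E_IP_I$ then has degree less than $k$. Lemma~\ref{lem:rev} and ii) give
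\[
\av{Q^2}=\av{P_I\,(\K Q+E_IQ)}=0 .
\]
Hence $\K P_I=-E_IP_I$. By ii), $f=\sum_I\ell_I(f)P_I$, and \eqref{eq:expand} follows. Both sides of \eqref{eq:expand} are continuous in $(\rho_L,\rho_R)$, so it also holds for $\Delta=0$.
\end{proof}

\section{Proof of the results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:moments}: factorial moments}

By \eqref{eq:GK}, \eqref{eq:expand} and \eqref{eq:ell}, it suffices to show that
\[
U(\xi,\eta)=\prod_i\binom{\xi_i}{\eta_i}\,\av{\theta^{\xi-\eta}}_\eta .
\]
Put $V_i=u_i+\dots+u_N$ and $b_i=\alpha_i+\dots+\alpha_N=a(M-i)+\eta_i+2\eta_{>i}$. Under the Dirichlet law the ratios $V_i/V_{i-1}$ are independent, with laws ${\rm Beta}(b_i,\alpha_{i-1})$. Hence
\[
\av{V^\zeta}_\eta=\prod_{i=1}^N\frac{(b_i)_{\zeta_i+\zeta_{>i}}}{(b_{i-1})_{\zeta_i+\zeta_{>i}}}=\frac1{(aM+2|\eta|)_{|\zeta|}}\prod_{i=1}^N(b_i+\zeta_{>i})_{\zeta_i}.
\]
Expanding the powers of $\theta_i=\rho_R+\Delta V_i$ binomially gives \eqref{eq:U}.\qed

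\subsection{Proof of Theorem~\ref{thm:kernel}: transition probabilities}

The alternating series that recovers probabilities from factorial moments diverges at high densities, so we argue by analyticity. For $b\ge0$ let
\[
\mathcal E_b=\{\theta\in\C:|\theta-\rho_L|+|\theta-\rho_R|\le\rho_L+\rho_R+2b\},\qquad r_b=\big(\sqrt{\rho_L+b}+\sqrt{\rho_R+b}\big)^2 .
\]
The leftmost point of the ellipse $\mathcal E_b$ is $-b$.

\begin{lemma}[Geometric decay]\label{lem:decay}
Let $b>0$ and $f=\prod_if_i(\theta_i)$, where each $f_i$ is holomorphic near $\mathcal E_b$ and $|f_i|\le1$ on $\mathcal E_b$. Then, with $C$ independent of $k$ and $f$,
\[
\sum_{I\in\I_k}|F_I(m)\,\ell_I(f)|\le C(k+1)^C(r_0/r_b)^k .
\]
\end{lemma}

\begin{proof}
Let first $\Delta\ne0$. Let $\mathcal J$ be the interval with endpoints $\rho_L,\rho_R$, and let $\Sigma\subset\mathcal J^N$ be the simplex \eqref{eq:theta}. Then $\mathcal E_b$ is the Bernstein ellipse of $\mathcal J$ with parameter $R_b=r_b/|\Delta|>1$. We use three classical facts.
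\begin{itemize}
\item[(a)] The $n$-th Chebyshev coefficient of $f_i$ on $\mathcal J$ is at most $2R_b^{-n}$ in absolute value \cite[Theorem 8.1]{Tre}.
\item[(b)] A polynomial of degree at most $k$ that is bounded by $1$ on $\mathcal J$ is bounded by $R_0^k$ on $\mathcal E_0$ (Bernstein's inequality).
\item[(c)] If $\deg P\le k$, then $\sup_\Sigma|\operatorname{grad}P|\le C_\Sigma k^2\sup_\Sigma|P|$ (Markov's inequality \cite{Wil}).
\end{itemize}
Multiply the Chebyshev series of the $f_i$ and keep the terms of total degree less than $k$. By (a), this gives a polynomial $Q$ with $\sup_\Sigma|f-Q|\le C(k+1)^NR_b^{-k}$. Since $\ell_I(Q)=0$ for $I\in\I_k$, Bessel's inequality gives
\begin{equation}\label{eq:b1}
\Big(\sum_{I\in\I_k}h_I|\ell_I(f)|^2\Big)^{1/2}\le C(k+1)^NR_b^{-k}.
\end{equation}

Next let $\deg P\le k$ and $\av{|P|^2}=1$. By (c), $|P|$ is at least half its maximum over $\Sigma$ on a copy of $\Sigma$ contracted towards a maximum point by a factor of order $(k+1)^{-2}$. This copy has probability at least $C^{-1}(k+1)^{-C}$. Hence $\sup_\Sigma|P|\le C(k+1)^C$. By (c) again, a bound of the same form holds for $\partial^\xi P$ with $\xi\le m$.

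The simplex contains $(v,\dots,v)$ for all $v\in\mathcal J$. Applying (b) on this line gives $|\partial^\xi P(0)|\le C(k+1)^CR_0^k$. The same type of bound follows for $P[m]=\sum_{\xi\le m}D(m,\xi)\,\partial^\xi P(0)/\xi!$. Maximizing over $P$ in the span of the $P_I$, $I\in\I_k$, we obtain
\begin{equation}\label{eq:b2}
\Big(\sum_{I\in\I_k}F_I(m)^2/h_I\Big)^{1/2}\le C(k+1)^CR_0^k .
\end{equation}
The claim follows from \eqref{eq:b1}, \eqref{eq:b2} and the Cauchy--Schwarz inequality.

Now let $\rho_L=\rho_R=\rho$. Then $\mathcal E_b$ is the disc of radius $\rho+b$ about $\rho$, and $r_0/r_b=\rho/(\rho+b)$. Cauchy's estimate gives $|\av{\partial^\eta f}_\eta|/\eta!\le(\rho+b)^{-k}$ for $|\eta|=k$. The polynomial $P_I$ is homogeneous in the $\theta_i-\rho$, so it equals $\sum_\eta w(\eta)\psi_I(\eta)(\theta-\rho)^\eta$. Moreover $|(\theta-\rho)^\eta[m]|\le C(k+1)^{|m|}\rho^k$. Finally $|\psi_I|\le w^{-1/2}$ on $X_k$, and $|X_k|$ and $w^{\pm1}$ are bounded by polynomials in $k$. The claim follows.
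\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:kernel}]
Each factor of $\nu_\theta(m')$ is holomorphic near $\mathcal E_b$ for every $b<1$. Lemma~\ref{lem:decay} with $b\uparrow1$ gives \eqref{eq:ratio}.

On $\mathcal E_{1/4}$ we have $\operatorname{Re}\theta>-1/2$, so there is $R>1$ such that $R|\theta|<|1+\theta|$ on it. Hence
\[
f_v(\theta)=\sum_{m'}\nu_\theta(m')\,v^{m'}=\prod_i(1+\theta_i)^{-a}\Big(1-\frac{v_i\theta_i}{1+\theta_i}\Big)^{-a}
\]
is holomorphic near the compact set given by $\theta_i\in\mathcal E_{1/4}$, $|v_i|\le R$. By Lemma~\ref{lem:decay}, the series
\[
\Phi(v)=\sum_k\sum_{I\in\I_k}e^{-tE_I}F_I(m)\,\ell_I(f_v)
\]
converges uniformly on the polydisc $|v_i|<R$. It can therefore be differentiated term by term.

At $v=(1,\dots,1)$ we have $\partial_v^\xi f_v=\theta^\xi\prod_i(a)_{\xi_i}$. By \eqref{eq:GK} and \eqref{eq:expand}, the Taylor coefficients of $\Phi$ at this point are $\E_m\prod_i\binom{m_i(t)}{\xi_i}$. Tonelli's theorem now gives $\Phi(v)=\E_m[v^{m(t)}]$ for $1\le v_i<R$. So the generating function of $m(t)$ converges on the whole polydisc and equals $\Phi$ there. Comparing Taylor coefficients at $v=0$ gives \eqref{eq:kernel}.
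\end{proof}

\subsection{Proof of Corollary~\ref{cor:gap}: relaxation}

For $k=1$ we have $\lambda_1=s\tan\frac{\pi I_1}{2M}$ and $E_I=\frac2s\cos^2\frac{\pi I_1}{2M}$. This is smallest exactly at $I_1=N$.

For $k\ge2$ the sum in \eqref{eq:Z} with $j=1$ is positive, because $\lambda_1>0$. So $2M\arctan(\lambda_1/s)<\pi I_1\le\pi N$, and $E_I>E_{I_*}$. The claim follows from Theorem~\ref{thm:kernel} by dominated convergence.\qed

\subsection{Proof of Theorem~\ref{thm:q}: asymmetric steady state}

Let $\omega=(\omega_1,\dots,\omega_N)$, with $\omega_0=\beta_L$ and $\omega_M=\beta_R$. On polynomials in $\omega$ define a linear functional and an operator by
\[
\av{\omega^\xi}_q=U_q(\xi),\qquad
\K_q\,\omega^\xi=\omega^\xi\sum_{i=1}^N\sum_{l=1}^{\xi_i}\varphi_q(l,\xi_i)\Big[\Big(\frac{\omega_{i-1}}{\omega_i}\Big)^l-1+\Big(\frac{\kappa\,\omega_{i+1}}{\omega_i}\Big)^l-\kappa^l\Big].
\]

\begin{lemma}[Symmetry]\label{lem:qsym}
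$\av{f\,\K_qg}_q=\av{g\,\K_qf}_q$ for all polynomials $f,g$.
\end{lemma}

\begin{proof}
Write $\{x\}_p=\prod_{j=0}^{p-1}(x-q^j)$. We need two identities:
\begin{gather}
x^n\{x\}_p=\sum_{j=0}^n\qb njq^{p(n-j)}\{x\}_{p+j},\label{eq:q1}\\
\sum_{l=0}^n\kappa^l\frac{(b;q)_l}{(q;q)_l}\,w_q(n-l)\,\{q^l\}_p=\frac{(b\kappa;q)_n}{(q;q)_n}\,\frac{\kappa^p(b;q)_p}{(b\kappa;q)_p}\,\{q^n\}_p .\label{eq:q2}
\end{gather}
The first is Newton interpolation of $x^n$ at the nodes $q^p,q^{p+1},\dots$. For the second, note that $\{q^l\}_p=(-1)^pq^{p(p-1)/2}(q;q)_l/(q;q)_{l-p}$ for $l\ge p$, and that it vanishes for $l<p$. After shifting $l$ by $p$, \eqref{eq:q2} is the $q$-Vandermonde sum.

Divide \eqref{eq:q2} by $1-b$ and let $b\to1$, with $p\ge1$. Expanding $q^{ln'}$ by \eqref{eq:q1} with $p=0$, we get
\[
\sum_{l=1}^n\kappa^l\varphi_q(l,n)(q^{ln'}-1)=\sum_{p\ge1}\frac{\kappa^p(q;q)_{p-1}}{(\kappa;q)_p}\qb{n'}p\{q^n\}_p .
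\]
The right side is symmetric in $n$ and $n'$. The substitution $(q,\kappa)\to(q^{-1},\kappa^{-1})$ turns $\kappa^l\varphi_q$ into $-\varphi_q$. Hence $\sum_l\varphi_q(l,n)(q^{-ln'}-1)$ is also symmetric in $n$ and $n'$.

Both sides of the lemma are polynomials in $\beta_R$, so we may assume $\beta_R=q^K\beta_L$ with $K\in\N_0$. Give the vectors $(y_0,\dots,y_N)\in\N_0^{M}$ with sum $K$ probabilities proportional to $\prod_j\kappa^{-jy_j}w_q(y_j)$. Put $Y_i=y_0+\dots+y_{i-1}$ and $\omega_i=\beta_Lq^{Y_i}$.

By the two symmetries above, $\K_q$ acts on polynomials, viewed as functions of $y$, as a Markov generator. It moves $l$ units from $y_{i-1}$ to $y_i$ at rate $\varphi_q(l,y_{i-1})$, and from $y_i$ to $y_{i-1}$ at rate $\kappa^l\varphi_q(l,y_i)$. These rates satisfy detailed balance for the chosen law, because
\begin{equation}\label{eq:wq}
w_q(n)\,\varphi_q(l,n)=\frac{w_q(n-l)}{1-q^l}.
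\end{equation}

It remains to check that $\E[\omega^\xi]=U_q(\xi)$ under this law. Condition on $Y_{i+1}=n$ and on $Y_{i+2},\dots,Y_M$. By the $q$-Vandermonde sum, $Y_i=l$ then has probability proportional to $\kappa^l(\kappa^i;q)_l\,w_q(n-l)/(q;q)_l$. So \eqref{eq:q2} gives
\[
\E\big[\{q^{Y_i}\}_p\,\big|\,Y_{i+1},\dots,Y_M\big]=\frac{\kappa^p(\kappa^i;q)_p}{(\kappa^{i+1};q)_p}\,\{q^{Y_{i+1}}\}_p .
\]
For $i=1,\dots,N$ in turn, apply \eqref{eq:q1} with $(x,n,p,j)=(q^{Y_i},\xi_i,\zeta_{<i},\zeta_i)$, and then this conditional expectation. The Pochhammer symbols telescope, and $\beta_L^{|\zeta|}\{q^K\}_{|\zeta|}=\prod_{j<|\zeta|}(\beta_R-q^j\beta_L)$. The result is \eqref{eq:Uq}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:q}]
\emph{Positivity and decay.} Consider particles on $\{0,\dots,M\}$ that jump to the left with rates $\varphi_q$, jump to the right with rates $\kappa^l\varphi_q$, and are absorbed at $0$ and $M$. Lemma~\ref{lem:qsym} with $g=1$ says that $\beta_L^{\xi_0}\beta_R^{\xi_M}U_q(\xi_1,\dots,\xi_N)$ is harmonic for this finite chain. Thus $U_q(\xi)=\E_\xi\big[\beta_L^{\xi_0(\infty)}\beta_R^{\xi_M(\infty)}\big]>0$.

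Choose numbers $\max(\beta_L,\kappa,\kappa\beta_R)<\omega_1<\dots<\omega_N=r<1$. Then $\omega_{i-1}/\omega_i<1$ and $\kappa\omega_{i+1}/\omega_i<1$ for $1\le i\le N$. The rates $\varphi_q(l,n)$, $1\le l\le n$, lie between two positive constants. So at this point $\K_q\omega^\xi\le(C-C^{-1}|\xi|)\,\omega^\xi$, which is negative when $|\xi|>C^2$. Stop the chain when at most $C^2$ particles remain in the bulk. Optional stopping gives
\[
U_q(\xi)\le\omega^\xi\max_{|\eta|\le C^2}\frac{U_q(\eta)}{\omega^\eta}\le C'r^{|\xi|}.
\]

\emph{Stationarity.} The last bound extends $\av{\cdot}_q$ to power series with finite norm $\sum_\xi|f_\xi|r^{|\xi|}$. In this norm $\K_q\omega^\xi$ is $O(|\xi|r^{|\xi|})$. Since $w_q$ is bounded, Lemma~\ref{lem:qsym} holds for polynomial $f$ and $g=\sum_\xi w_q(\xi)\omega^\xi$. Put $B(x)=\sum_{l\ge1}x^l/(1-q^l)$. By \eqref{eq:wq},
\begin{align*}
\K_qg&=g\sum_{i=1}^N\big[B(\omega_{i-1})-B(\omega_i)+B(\kappa\omega_{i+1})-B(\kappa\omega_i)\big]\\
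&=g\,\big[B(\beta_L)+B(\kappa\beta_R)-B(\omega_N)-B(\kappa\omega_1)\big].
\end{align*}

The measure \eqref{eq:muq} is $w_q(m)\av{\omega^mg}_q$. It is positive and summable. By \eqref{eq:wq}, each term of its master equation at $m$ has the form $w_q(m)\av{\omega^mg\,X}_q$, with $X$ as follows.
\begin{itemize}
\item Arrival of $l$ particles at site $i$ from the left, including creation at $i=1$, gives $X=\varphi_q(l,m_i)(\omega_{i-1}/\omega_i)^l$.
\item Arrival from the right, including creation at $i=N$, gives $X=\varphi_q(l,m_i)(\kappa\omega_{i+1}/\omega_i)^l$.
\item Removals that lead to $m$ give $X=B(\omega_N)+B(\kappa\omega_1)$.
\item Transitions out of $m$ give $X=-\sum_{i,l}(1+\kappa^l)\varphi_q(l,m_i)-B(\beta_L)-B(\kappa\beta_R)$.
\end{itemize}
The total is $w_q(m)\big(\av{g\,\K_q\omega^m}_q-\av{\omega^m\K_qg}_q\big)=0$.

The process is irreducible. It does not explode, because creations occur at a constant finite rate and only finitely many states are accessible between two of them. Hence this measure, once normalized, is the unique stationary law.
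\end{proof}

\end{document}
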